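\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\res}{\mathrm{res}}

\title{A sharp Dirac theorem for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to rounding, the local resilience of the random regular graph $G_{n,d}$ with respect to Hamiltonicity.
If $d$ is large in terms of $\eps>0$ and $d\le n^{1/10}$, then a.a.s.\ the resilience is within $1/2+\eps$ of $(d-\kappa\sqrt d)/2$, where $\kappa=0.6744\ldots$ is the upper quartile of the standard normal distribution.
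Previously, it was only known to be $(1/2+o(1))d$.

We also show that, if $d/\lambda$ exceeds an absolute constant, then every spanning subgraph of an $(n,d,\lambda)$-graph with minimum degree at least $(d+\lambda)/2+1$ is Hamiltonian.
This is false for minimum degree $(d+\lambda)/2$, and it answers a question of Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Dirac, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices, and no smaller minimum degree does.
There are now many analogues of this theorem for subgraphs of sparse random and pseudorandom graphs.
Unlike the original, these usually identify only the leading term of the degree threshold.
The purpose of this paper is to find the threshold itself.

\subsection{Hamilton cycles in random and pseudorandom graphs}

Let $G_{n,d}$ be a uniformly random $d$-regular graph on $n$ vertices, where $nd$ is even.
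It is a.a.s.\ Hamiltonian whenever $d\ge3$.
This is due to Robinson and Wormald~\cite{RW} for fixed $d$, and to Cooper, Frieze and Reed~\cite{CFR} and Krivelevich, Sudakov, Vu and Wormald~\cite{KSVW} for growing $d$.

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices in which every eigenvalue but the largest has absolute value at most $\lambda$.
For $d\ge 3$, the graph $G_{n,d}$ is a.a.s.\ an $(n,d,O(\sqrt d))$-graph~\cite{BFSU,CGJ,Fri,TY}.
Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} showed that every $(n,d,\lambda)$-graph with $d/\lambda$ larger than an absolute constant is Hamiltonian.

\subsection{Local resilience}

We write $\res(G)$ for the \emph{local resilience} of $G$ with respect to Hamiltonicity, that is, the least maximum degree of a subgraph whose edges can be deleted to make $G$ non-Hamiltonian.
Following the work of Sudakov and Vu~\cite{SV}, Ben-Shimon, Krivelevich and Sudakov~\cite{BKS} proved that a.a.s.\ $\res(G_{n,d})\ge(1-\eps)d/6$ for large fixed $d$, and conjectured that $\res(G_{n,d})=(1/2\pm\eps)d$.
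Condon, Espuny D\'iaz, Gir\~ao, K\"uhn and Osthus~\cite{CEGKO} confirmed this for $d_0(\eps)\le d\le\log^2n$, with $d_0$ polynomial in $1/\eps$.
They also showed that, for odd $d$, the resilience is at most $(d-1)/2$ with probability bounded away from zero.
For fixed even $d$, they asked whether a.a.s.\ $G_{n,d}$ stays Hamiltonian whenever at most $d/2-1$ edges are deleted at each vertex.

Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKL} extended the result of~\cite{CEGKO} to pseudorandom graphs: if $d/\lambda\ge C(\gamma)$, then every spanning subgraph of an $(n,d,\lambda)$-graph with minimum degree at least $(1/2+\gamma)d$ is Hamiltonian.
Their $C(\gamma)$ is of tower type.
They observed that $C(\gamma)=\Omega(1/\gamma)$ is necessary, and asked for the optimal dependence.

\subsection{New results}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put
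\[\kappa:=\Phi^{-1}(3/4)=0.6744897\ldots,\qquad x_d:=\frac{d-\kappa\sqrt d}{2}.\]

\begin{theorem}\label{thm:main}
For every $\eps>0$ there exists $d_0$ such that, if $d_0\le d\le n^{1/10}$, then a.a.s.
\[|\res(G_{n,d})-x_d|\le 1/2+\eps.\]
\end{theorem}

Thus $\res(G_{n,d})$ is a.a.s.\ the integer nearest to $x_d$, unless $x_d$ is within $\eps$ of a half-integer, in which case two values remain possible.
Since $x_d$ is equidistributed modulo $1$, this gives the exact resilience for a set of degrees $d$ of density one.
For these $d$, it is the lower quartile of $\Bin(d,1/2)$.
In particular, the question from~\cite{CEGKO} has a negative answer for all large $d$.
Our upper bound comes from creating an independent set of size greater than $n/2$, so for even $n$ the theorem also holds for perfect matchings.

The deterministic part of the proof gives the following.

\begin{theorem}\label{thm:spectral}
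There exists $c>0$ such that, if $G$ is an $(n,d,\lambda)$-graph with $\lambda\le cd$, then every spanning subgraph of $G$ with minimum degree at least $(d+\lambda)/2+1$ is Hamiltonian.
\end{theorem}

As $\lambda\ge1$, one can therefore take $C(\gamma)=O(1/\gamma)$, which answers the question from~\cite{DKL}.
Minimum degree $(d+\lambda)/2$ is not sufficient, as the following variant of an example in~\cite{DKL} shows.
Let $d=d_1+d_2$ and $\lambda=d_1-d_2\ge3\sqrt d$.
Let $A_i$ be the adjacency matrix of an $(n/2,d_i,2\sqrt{d_i})$-graph (these exist by~\cite{Fri}).
The eigenvalues of $\left(\begin{smallmatrix}A_1&A_2\\A_2&A_1\end{smallmatrix}\right)$ are those of $A_1\pm A_2$, so this matrix defines an $(n,d,\lambda)$-graph.
Its diagonal blocks form a disconnected $(d+\lambda)/2$-regular subgraph.

Theorem~\ref{thm:spectral} implies that a.a.s.\ $\res(G_{n,d})\ge d/2-O(\sqrt d)$ for all $3\le d<n$.
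We do not determine the second-order term when $d>n^{1/10}$, nor the resilience for small $d$.

\subsection{Organisation of the paper}

Section~\ref{sec:outline} describes the strategy and Section~\ref{sec:prelim} lists our tools.
In Section~\ref{sec:structure} we prove a structural result and deduce Theorem~\ref{thm:spectral}.
The lower and upper bounds in Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
The latter needs an inequality for Gaussian measures, which is proved in Appendix~\ref{app}.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

If some set $S$ of more than $n/2$ vertices satisfies $\Delta(G[S])\le k$, then $\res(G)\le k$, since we may delete all edges inside $S$.
The expected number of such sets of size about $n/2$ in $G_{n,d}$ turns out to be roughly
\[2^n\,\PP[\Bin(d,1/2)\le k]^{n/2}.\]
This explains the quartile.
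We have to show that there is no cheaper obstruction, and that such sets exist as soon as their expected number is large.

For the first task, let $\Gamma\subseteq G$ have minimum degree about $d/2$.
As in the dense setting (see e.g.~\cite{KLS}), either $\Gamma$ has many edges between any two sets of size about $n/2$, or it has a sparse cut, or it has an almost independent set of size about $n/2$.
In the first case we follow the strategy of~\cite{DKL}: we use sparse regularity to partition $\Gamma$ into balanced bipartite expanders, which have Hamilton paths by a theorem of that paper.
The second case reduces to~\cite{DMMPS}.
In the third case we find a Hamilton cycle provided that the larger side of a suitable bipartition contains a linear forest with slightly more edges than the imbalance.
Here we use the embedding method of Friedman and Pippenger~\cite{FP} with roll-backs~\cite{DKN}, and connecting paths of bounded average length as in~\cite{DKL}.
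A first moment calculation excludes the remaining structures.

For the second task we combine the second moment method with concentration, in the manner of Frieze~\cite{Frieze}.
Related calculations for friendly and unfriendly bisections, where the degrees on both sides are constrained, appear in~\cite{DGZ,GL,MSS}.
In our problem only one side is constrained, and it is important to count only those sets whose degree statistics are typical on \emph{both} sides.
The calculation reduces to an inequality in one variable.
We prove it using convexity and a short table of values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For a graph $F$ and vertex sets $X,Y$, let $N_F(X)$ be the set of vertices with a neighbour in $X$, and let $e_F(X,Y)$ count the ordered pairs $(x,y)\in X\times Y$ with $xy\in E(F)$.
We say that $X$ and $Y$ are \emph{joined} if $e_F(X,Y)>0$.
A \emph{linear forest} is a union of vertex-disjoint paths.
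We write $a\ll b$ if $a>0$ is sufficiently small in terms of $b$.

Logarithms are natural unless a base is shown.
We write $\HH(\cdot)$ for entropy and $\DD(\cdot\|\cdot)$ for relative entropy, identifying $x\in[0,1]$ with the Bernoulli law of mean $x$.
Recall that
\begin{equation}\label{eq:DV}
\DD(\nu\|\nu')\ge\E_\nu[T]-\log\E_{\nu'}[e^T],
\end{equation}
with equality if $d\nu/d\nu'$ is proportional to $e^T$.

\subsection{Pseudorandom graphs}

Every $(n,d,\lambda)$-graph $G=(V,E)$ satisfies the following for all $X,Y\subseteq V$ (see e.g.~\cite{KS}):
\begin{gather}
\left|e_G(X,Y)-d|X||Y|/n\right|\le\lambda\sqrt{|X||Y|},\label{eq:mix}\\
(d-\lambda)|X||V\setminus X|/n\le e_G(X,V\setminus X)\le(d+\lambda)|X||V\setminus X|/n.\label{eq:cut}
\end{gather}
The next lemma is immediate from \eqref{eq:mix}.

\begin{lemma}\label{lem:small}
Suppose that every vertex of $X$ has at least $\delta d$ neighbours in $Y$.
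If $|Y|\le\delta n/2$, then $|X|\le(2\lambda/(\delta d))^2|Y|$.
In particular, if $\lambda/d\ll\delta,1/K$, then $|Y|\ge\min\{K|X|,\delta n/2\}$.
\end{lemma}

Part (i) of the next theorem is from~\cite{DMMPS}, and part (ii) is its bipartite version from~\cite{DKL}.

\begin{theorem}\label{thm:exp}
There is an integer $C\ge10$ such that the following hold for all $s\in\mathbb N$.
\begin{enumerate}[label=(\roman*)]
\item Let $F$ be a graph on at least $Cs$ vertices.
Suppose that $|N_F(X)|\ge C|X|$ whenever $|X|\le s$, and that any two disjoint sets of size $s$ are joined.
Then any two vertices are the ends of a Hamilton path.
\item Let $F$ be a bipartite graph whose parts have the same size, at least $Cs$.
Suppose that $|N_F(X)|\ge C|X|$ whenever $X$ lies in one part and $|X|\le s$, and that any two sets of size $s$ in different parts are joined.
Then any two vertices in different parts are the ends of a Hamilton path.
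\end{enumerate}
\end{theorem}

In those papers $s$ is a fixed small fraction of the order of $F$.
The version above follows, since a set of size at least $s$ is adjacent to all but fewer than $s$ of the vertices outside it (in (ii), of the vertices in the other part).

A pair $(X,Y)$ is \emph{$(\eps,p)$-regular} if its edge density changes by at most $\eps p$ on passing to subsets of sizes at least $\eps|X|$ and $\eps|Y|$.
We use the sparse regularity lemma of Kohayakawa and R\"odl (see~\cite{Koh}).

\begin{lemma}\label{lem:reg}
For every $\eps>0$ there exist $\eta>0$ and $k_1$ with the following property.
Let $F$ be a graph on $n\ge k_1$ vertices with $e_F(X,Y)\le2p|X||Y|$ for all disjoint $X,Y$ of size at least $\eta n$.
Then $V(F)$ has a partition $V_0,\dots,V_k$ with $1/\eps\le k\le k_1$, $|V_0|\le\eps n$ and $|V_1|=\dots=|V_k|$, in which all but $\eps k^2$ pairs $(V_i,V_j)$ with $1\le i<j\le k$ are $(\eps,p)$-regular.
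\end{lemma}

\subsection{The configuration model}

Let $d\le n^{1/10}$.
Give each of $n$ vertices $d$ half-edges, and pair the half-edges uniformly at random.
The resulting multigraph is simple with probability $e^{-O(d^2)}$~\cite{MW}, and conditional on this it is distributed as $G_{n,d}$.
If a random variable $Y$ changes by at most $2$ when two pairs are switched, then (see~\cite[Theorem~2.19]{Wor})
\begin{equation}\label{eq:azuma}
\PP[|Y-\E Y|\ge t]\le2e^{-t^2/(8dn)}.
\end{equation}

Let $\mathcal A$ be a set of at most four colours.
A \emph{profile} is the law $P$ of a random vector $(\tau_0,\dots,\tau_d)\in\mathcal A^{d+1}$ which is invariant under permuting $\tau_1,\dots,\tau_d$, and for which the law $Q$ of $(\tau_0,\tau_1)$ is symmetric.
We write $\pi$ for the law of $\tau_0$.
We write $P_a$ and $Q_a$ for the laws of $(\tau_1,\dots,\tau_d)$ and of $\tau_1$ given $\tau_0=a$.
A vertex-coloured configuration defines a profile: list the colour of a random vertex, followed by the colours of its $d$ neighbours in random order.
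We call such profiles \emph{attainable}.
Define
\begin{align}
\Sigma(P)&:=\HH(P)-\tfrac d2\HH(Q)\label{eq:S1}\\
&=\HH(\pi)-\sum_a\pi_a\DD(P_a\|\pi^{\otimes d})+\tfrac d2\DD(Q\|\pi^{\otimes2})\label{eq:S2}\\
&=\HH(\pi)-\sum_a\pi_a\DD(P_a\|Q_a^{\otimes d})-\tfrac d2\DD(Q\|\pi^{\otimes2}).\label{eq:S3}
\end{align}
By \eqref{eq:S3},
\begin{equation}\label{eq:apriori}
\Sigma(P)\ge-1\quad\text{implies}\quad\DD(Q\|\pi^{\otimes2})=O(1/d).
\end{equation}
The following count is standard (compare~\cite{BS}).

\begin{lemma}\label{lem:count}
There are $e^{O(d^3\log n)}$ attainable profiles.
For each of them, the expected number of colourings with that profile $P$ is $\exp(n\Sigma(P)+O(d^3\log n))$.
\end{lemma}

\begin{proof}
An attainable profile is determined by $O(d^3)$ integers between $0$ and $n$.
By Stirling's formula, there are $\exp(n\HH(P)+O(d^3\log n))$ ways to colour the vertices and to prescribe for each half-edge the colour of its partner, in accordance with $P$.
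A random pairing obeys the prescription with probability
\[\frac{\prod_{a<b}(dnQ(a,b))!\prod_a(dnQ(a,a)-1)!!}{(dn-1)!!}=\exp\left(-\tfrac{dn}2\HH(Q)+O(\log n)\right).\qedhere\]
\end{proof}

We identify a vertex set with the colouring which gives colour $+$ to its elements and colour $-$ to all other vertices.

\begin{lemma}\label{lem:two}
Let $d$ be large, and let $P$ be a profile on $\{+,-\}$ with $\alpha:=\pi_+\in[1/3,2/3]$ and $x:=\alpha^2-Q(+,+)=O(d^{-1/2})$.
Then
\[\Sigma(P)=\log2-\alpha\DD(P_+\|\pi^{\otimes d})-(1-\alpha)\DD(P_-\|Q_-^{\otimes d})+O(|\alpha-1/2|).\]
\end{lemma}

\begin{proof}
Substitute $\DD(P_-\|\pi^{\otimes d})=\DD(P_-\|Q_-^{\otimes d})+d\,\DD(Q_-\|\pi)$ into \eqref{eq:S2}.
With $g(y):=(y-x)\log(1-x/y)$, we have
\[\tfrac d2\DD(Q\|\pi^{\otimes2})-d(1-\alpha)\DD(Q_-\|\pi)=\tfrac d2\left(g(\alpha^2)-g((1-\alpha)^2)\right).\]
Finally, $g'(y)=\log(1-x/y)+x/y=O(1/d)$ for $y\ge1/9$.
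\end{proof}

We will also use the normal approximation
\begin{equation}\label{eq:normal}
\PP[\Bin(d,1/2)\le k]=\Phi\big((2k+1-d)/\sqrt d\big)+O(1/d)\qquad(k\in\mathbb Z),
\end{equation}
and the fact that $\PP[\Bin(d,\theta)\le k]$ has derivative $O(\sqrt d)$ in $\theta\in[1/3,2/3]$.

\section{On the structure of non-Hamiltonian subgraphs}\label{sec:structure}

Throughout this section, $G=(V,E)$ is an $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda\le cd$, and $\Gamma$ is a spanning subgraph with $\delta(\Gamma)\ge(1/2-c)d$.
Adjacency refers to $\Gamma$ unless we say otherwise.
Note that $n>d\ge1/c$, as $\lambda\ge1$.
The constant $C$ is that of Theorem~\ref{thm:exp}.

\begin{theorem}\label{thm:structure}
Let $c\ll\xi<1$.
If $\Gamma$ is $2$-connected but not Hamiltonian, then there is a set $S$ such that $t:=2|S|-n$ lies in $(0,\xi n]$, $\Delta(\Gamma[S])\le d/32$, and every linear forest in $\Gamma[S]$ has fewer than $\min\{3t/2,\,t+\xi(\lambda/d)^2n\}$ edges.
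\end{theorem}

We begin with the case in which $\Gamma$ is far from extremal.

\begin{lemma}\label{lem:nonext}
Let $c\ll\gamma\ll1$.
If $e_\Gamma(X,Y)\ge\gamma dn$ for all $X,Y\subseteq V$ of size at least $(1/2-\gamma)n$, then $\Gamma$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $c\ll\eps\ll\rho\ll\gamma,1/C$ and $p:=d/n$.
By \eqref{eq:mix}, we may apply Lemma~\ref{lem:reg} with parameter $\eps^2/16$.
Add to $V_0$ every cluster which lies in more than $\eps k/2$ irregular pairs.
Denote the remaining clusters again by $V_1,\dots,V_k$, and their size by $m$.
Then $|V_0|\le\eps n$ and $c\ll1/k\le\eps$.
Let $R$ be the graph on $[k]$ formed by the $(\eps,p)$-regular pairs of density at least $\rho p$.

By \eqref{eq:mix}, each pair of clusters carries at most $(1+\eps)dm/k$ edges, and the edges outside the pairs of $R$ contribute at most $2\rho dm$ to each $e_\Gamma(V_i,V)$.
Hence $\delta(R)\ge(1/2-2\rho)k$, and any two subsets of $[k]$ of size at least $(1/2-\gamma/2)k$ are joined in $R$.
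Take a maximum matching in $R$, and write $i^*$ for the partner of $i$.
If two clusters $i,j$ were unmatched, an edge between $N_R(i)^*$ and $N_R(j)^*$ would give an augmenting path.
So, after adding at most one more cluster to $V_0$, the matching is perfect, $|V_0|\le2\eps n$, $\delta(R)\ge(1/2-3\rho)k$, and
\begin{equation}\label{eq:R}
\text{any two subsets of $[k]$ of size at least $(1/2-\gamma/3)k$ are joined in $R$.}
\end{equation}
Put $\delta:=\rho/(10k)$.

\emph{Step 1: assigning all vertices.}
In each matched pair, repeatedly delete a vertex with fewer than $\rho pm/4$ undeleted neighbours in the other cluster.
Fewer than $\eps m$ vertices are deleted from each cluster.
Otherwise, at the first moment when this fails, these vertices and the rest of the other cluster would have density below $\rho p/2$.
Let $U_i\subseteq V_i$ be what remains, and let $U_0:=V\setminus\bigcup_{i\in[k]}U_i$, so $|U_0|\le3\eps n$.

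By \eqref{eq:mix}, all but at most $\eps m$ vertices $v\in U_0$ have at most $4\eps d$ neighbours in $U_0$ and at most $2d/k$ neighbours in every other $U_i$.
Such a vertex $v$ has at least $\delta d$ neighbours in $U_{i^*}$ for at least $k/5$ indices $i$.
Starting with $W_i:=U_i$, add each such $v$ to $W_i$ for one of these indices.
We can do so greedily, adding at most $20\eps m$ vertices to each $W_i$.
As long as the set $X$ of unassigned vertices is non-empty, \eqref{eq:mix} gives a vertex $v\in X$ with at most $d/10$ neighbours in $X$.
This vertex has at least $\delta d$ neighbours in some $W_{i^*}$, and we add it to $W_i$.
In the end the sets $W_i$ partition $V$, $|W_i\setminus U_i|\le21\eps m$, and every vertex of $W_i$ has at least $\delta d$ neighbours in $W_{i^*}$.

\emph{Step 2: choosing free vertices.}
Split each $U_i$ into pairs, leaving at most one vertex over, and declare a random vertex of each pair \emph{free}.
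If $v$ has at least $\delta d$ neighbours in $W_i$, then with probability $1-e^{-\Omega(\delta d)}$ at least $\delta d/3$ of them are not free.
Each of these events is independent of all but at most $2kd^2$ others.
By the local lemma, we may assume that they all hold.
From now on, only free vertices will leave their sets $W_i$.

\emph{Step 3: connecting the pairs.}
Label the clusters so that $(2j-1)^*=2j$.
By \eqref{eq:R}, any two vertices of $R$ are connected by a walk of length $3$, and hence also by one of length $4$.
Given a walk in $R$ and disjoint sets of at least $2\eps m$ free vertices in its successive clusters, regularity yields a path through these sets.
We can thus find disjoint paths of free vertices from $U_{2j}$ to $U_{2j+1}$, for $j\in[k/2]$ and with $U_{k+1}:=U_1$.
We give them all length $3$, except that one has length $4$ if $n$ is odd.
Remove their inner vertices from the sets $W_i$, and regard their ends as no longer free.
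Now $\sum_i|W_i|$ is even.

\emph{Step 4: balancing.}
Choose integers $n_i=n_{i^*}$ which differ by at most $1$ and have sum $\sum_i|W_i|$.
Then $||W_i|-n_i|\le45\eps m$.
While $|W_i|>n_i$ and $|W_j|<n_j$ for some $i,j$, choose $a,b$ with $ia^*,ab^*,bj^*\in E(R)$.
Move one vertex from $W_i$ to $W_a$, one from $W_a$ to $W_b$, and one from $W_b$ to $W_j$.
A vertex moved from $W_i$ to $W_a$ is to be a previously unmoved free vertex of $U_i$ with at least $\delta d$ neighbours in $U_{a^*}$, and similarly for the other two moves.
We never choose an index which has already served $\sqrt\eps m$ times as $a$ or $b$.
There are at most $45\eps n$ rounds, so at most $100\sqrt\eps k$ indices are excluded, and $a,b$ exist by \eqref{eq:R}.
At most $2\sqrt\eps m$ vertices enter or leave any $W_i$, so the vertices to be moved exist by regularity.

Now $|W_i|=|W_{i^*}|$ and $|W_i\setminus V_i|\le3\sqrt\eps m$.
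So any two subsets of $W_i$ and $W_{i^*}$ of size $s:=\lceil4\sqrt\eps m\rceil$ are joined.
By Step 2, $\Gamma[W_i,W_{i^*}]$ has minimum degree at least $\delta d/3$.
As $Cs\le\delta n/6$, Lemma~\ref{lem:small} shows that Theorem~\ref{thm:exp}(ii) applies to this graph.
The resulting Hamilton paths and the paths from Step 3 form a Hamilton cycle.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $c\ll\gamma\ll1$.
Suppose that $\Gamma$ is $2$-connected, and that $e_\Gamma(X,V\setminus X)\le\gamma dn$ for some $X$ of size $(1/2\pm\gamma)n$.
Then $\Gamma$ is Hamiltonian.
\end{lemma}

\begin{proof}
While some vertex has fewer than $d/5$ neighbours on its own side of the cut, move it across.
Each move reduces the cut by at least $d/11$, so we end with two parts of size $(1/2\pm12\gamma)n$.
For either part $A$, the bound on $\delta(\Gamma)$ and \eqref{eq:mix} give $e_G(A,A)-e_\Gamma(A,A)\le10\gamma dn$.
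By \eqref{eq:mix} again, any two subsets of $A$ of size $\lceil4\sqrt\gamma n\rceil$ are joined.
By Lemma~\ref{lem:small}, Theorem~\ref{thm:exp}(i) applies to both parts.
As $\Gamma$ is $2$-connected, there are two disjoint edges between the parts, and these extend to a Hamilton cycle.
\end{proof}

It remains to consider graphs with a large, almost independent set.

\begin{definition}
A partition $(S,T)$ of $V$ is \emph{$\eps$-good} if $||S|-|T||\le\eps n$, every vertex has at least $d/32$ neighbours in the other part, and any two sets of size at least $\eps n$ in different parts are joined.
\end{definition}

\begin{lemma}\label{lem:clean}
Let $c\ll\gamma\ll\eps\ll1$.
If $|Z|\ge(1/2-\gamma)n$ and $e_\Gamma(Z,Z)\le\gamma dn$, then there is an $\eps$-good partition $(S,T)$ with $|S\triangle Z|\le\eps n$ and $\Delta(\Gamma[S])\le d/32$.
\end{lemma}

\begin{proof}
We have $e_\Gamma(Z,V\setminus Z)\ge(1/2-c)d|Z|-\gamma dn$.
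By \eqref{eq:cut}, it follows that $|Z|\le(1/2+3\gamma)n$, and that $\Gamma$ contains all but $2\gamma dn$ of the edges of $G$ between $Z$ and $V\setminus Z$.
Call $v$ \emph{atypical} if $v\in Z$ has at least $d/64$ neighbours in $Z$, or if $v\notin Z$ has at most $d/16$ neighbours in $Z$.
Using \eqref{eq:mix}, there are at most $70\gamma n$ atypical vertices.

Start with $S=Z$.
Repeatedly remove from $S$ a vertex with more than $d/32$ neighbours in $S$, or add to $S$ a vertex with fewer than $d/32$ neighbours in $S$.
Each move decreases $|E(\Gamma[S])|-d|S|/32$, so the process stops.
When a typical vertex first moves, it has at least $d/64$ neighbours which have moved before.
If the set of moved vertices reached size $\lceil\eps n/4\rceil$, then half of its vertices would have $d/64$ neighbours in it, contradicting Lemma~\ref{lem:small}.
So $|S\triangle Z|\le\eps n/4$.
The degree conditions hold because the process has stopped.
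Finally, sets of size $\eps n$ in $S$ and $T:=V\setminus S$ contain sets of size $\eps n/2$ in $Z$ and $V\setminus Z$, and $G$ has more than $2\gamma dn$ edges between these.
\end{proof}

The small loss in the next lemma is what allows us to determine the resilience up to rounding.

\begin{lemma}\label{lem:forest}
Let $c\ll\eps\ll\xi<1$, and let $(S,T)$ be $\eps$-good with $t:=|S|-|T|\ge0$.
If $\Gamma[S]$ contains a linear forest with at least $\min\{3t/2,\,t+\xi(\lambda/d)^2n\}$ edges, then $\Gamma$ is Hamiltonian.
\end{lemma}

\begin{proof}
Let $F:=\Gamma[S,T]$, $s:=\lceil\eps n\rceil$ and $K:=C+1$.
If $t=0$, apply Lemma~\ref{lem:small} and Theorem~\ref{thm:exp}(ii) to the ends of an edge of $F$.
So let $t\ge1$.
We may assume that the given forest $L$ has at most $2t$ edges and at most $4t$ vertices.

Let $Y$ be the set of vertices with at least $d/64$ neighbours in $V(L)$.
By Lemma~\ref{lem:small}, $|Y|\le2^{16}(\lambda/d)^2t$.
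By the same lemma and Hall's theorem, we can assign to the vertices of $Y$ pairwise disjoint sets of $2K$ neighbours in $F$.
Delete these neighbours from $L$.
This destroys at most $4K|Y|\le\min\{t/2,\xi(\lambda/d)^2n\}$ edges.
Now reduce $L$ to a linear forest with exactly $t$ edges and no isolated vertices.

For a subgraph $J\subseteq\Gamma$, let $a_J(x):=K-d_J(x)$ if $x\in V(J)$, and $a_J(x):=K-1$ otherwise.
Define the \emph{surplus} of a set $X$ contained in $S$ or in $T$ to be
\[|N_F(X)\setminus V(J)|-\sum_{x\in X}a_J(x).\]
Call $J$ \emph{extendable} if all such sets of size at most $2s$ have non-negative surplus.
The forest $L$ is extendable.
Indeed, if half of $X$ lies in $Y$, we use the assigned neighbours, and otherwise we apply Lemma~\ref{lem:small} to $X\setminus Y$.

Extendability is clearly preserved by adding an edge between two vertices of $J$, and by deleting a leaf which is attached by an edge of $F$.
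We claim that, if $|V(J)|\le n/10$ and $x\in V(J)$ has degree less than $K$, then we can also attach a new leaf to $x$ by an edge of $F$.
Since $(S,T)$ is $\eps$-good, sets of size between $s$ and $2s$ have positive surplus.
The surplus is submodular.
So the union $X_0$ of all sets of size at most $2s$ and surplus zero which lie in the part of $x$, but avoid $x$, again has surplus zero and size less than $s$.
As $X_0\cup\{x\}$ has non-negative surplus, there is $y\in N_F(x)\setminus(N_F(X_0)\cup V(J))$.
Adding $xy$ lowers the surplus, by one, only for sets which avoid $x$ and are adjacent to $y$.
Among sets of size at most $2s$, these had positive surplus, which proves the claim.

We now merge the paths of $L$, keeping the forest extendable and all its ends in $S$.
Suppose that $j\ge2$ paths remain, and let $h:=\lceil\log_2(3s/j)\rceil$.
Choose one end of each path.
Attach complete binary trees of depth $h$ to $\lfloor j/2\rfloor$ of these ends, and of depth $h+1$ to the others.
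This uses at most $24s$ vertices.
Each of the two families of trees has at least $s$ leaves, and the two sets of leaves lie in different parts.
Add an edge between these sets, and prune the trees leaf by leaf until only the connecting path is left.
This merges two paths at the cost of $2h+1$ vertices.
The total cost is at most $\sum_{j\le s}(2\log_2(3s/j)+3)\le10s$, so we never use more than $40s\le n/10$ vertices.

Finally, extend one end of the last path by a leaf in $T$.
We obtain an extendable path $P$ with one end in each part, and with $|V(P)\cap S|-|V(P)\cap T|=t$.
Deleting its inner vertices from $F$ leaves a balanced bipartite graph which satisfies the conditions of Theorem~\ref{thm:exp}(ii).
A Hamilton path of this graph closes $P$ into a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $c\ll\gamma\ll\eps_1\ll\eps_2\ll\xi$.
By Lemma~\ref{lem:nonext}, there are sets $X,Y$ of size $\lceil(1/2-\gamma)n\rceil$ with $e_\Gamma(X,Y)<\gamma dn$.
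Let $Z:=X\cap Y$ and $W:=V\setminus(X\cup Y)$, so $|W|\le|Z|+2\gamma n$.
If $|Z|<\sqrt\gamma n$, then $e_\Gamma(X,V\setminus X)\le2\sqrt\gamma dn$, contradicting Lemma~\ref{lem:cut}.
So $|Z|\ge\sqrt\gamma n$.
Since
\[(1/2-c)d|Z|\le e_\Gamma(Z,X\cup Y)+e_G(Z,W)\le2\gamma dn+d|Z||W|/n+\lambda n,\]
we get $|W|\ge(1/2-3\sqrt\gamma)n$ and $|Z|\ge(1/2-4\sqrt\gamma)n$.
Apply Lemma~\ref{lem:clean} to $Z$ to obtain an $\eps_1$-good partition $(S_1,T_1)$.
If $|S_1|\ge|T_1|$, then $S_1$ is as required by Lemma~\ref{lem:forest}.

So suppose that $t_1:=|T_1|-|S_1|>0$.
By Lemma~\ref{lem:forest}, a maximal matching in $\Gamma[T_1]$ covers fewer than $3t_1$ vertices, and hence $e_\Gamma(T_1,T_1)\le6\eps_1dn$.
Apply Lemma~\ref{lem:clean} to $T_1$ to obtain an $\eps_2$-good partition $(S_2,T_2)$.
As before, we are done unless $t_2:=|T_2|-|S_2|>0$.

In that case, let $U:=T_1\cap T_2$.
Then $|U|\le\eps_2n$ and $|U|-|S_1\cap S_2|=(t_1+t_2)/2$.
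So $t_i\le|U|$ for some $i\in\{1,2\}$.
By Lemma~\ref{lem:small} and Hall's theorem, the vertices of $U$ are the centres of disjoint stars with ten leaves each in $S_{3-i}$.
At most $|S_1\cap S_2|\le|U|$ of these leaves lie outside $T_i$.
Keeping up to two of the other leaves of each star gives a linear forest in $\Gamma[T_i]$ with at least $9|U|/5\ge3t_i/2$ edges.
This contradicts Lemma~\ref{lem:forest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Suppose that $\delta(\Gamma)\ge(d+\lambda)/2+1$ and that $\Gamma$ is not Hamiltonian.
If $\Gamma$ is not $2$-connected, then there is a non-empty set $A$ with $|A|<n/2$ and $\delta(\Gamma[A])\ge(d+\lambda)/2$.
Then $e_G(A,V\setminus A)\le(d-\lambda)|A|/2$, contradicting \eqref{eq:cut}.
So let $S$ and $t$ be given by Theorem~\ref{thm:structure} with $\xi=1/2$.
By \eqref{eq:cut},
\[2|E(\Gamma[S])|\ge(d+\lambda)|S|\left(\frac12-\frac{n-|S|}n\right)\ge\frac{dt}4.\]
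As $\Delta(\Gamma[S])\le d/32$, a maximal matching in $\Gamma[S]$ has at least $2t$ edges, a contradiction.
\end{proof}

\section{Ruling out obstructions}\label{sec:lower}

We first turn the absence of a large linear forest into a large, almost independent set.

\begin{lemma}\label{lem:stars}
Every graph $F$ has a vertex set $W$ such that $F$ contains a linear forest with at least $2|W|+y/6$ edges, where $y$ is the number of non-isolated vertices of $F-W$.
\end{lemma}

\begin{proof}
Choose $W$ to maximise $|I|-2|W|$, where $I$ is the set of isolated vertices of $F-W$.
Then $|N_F(X)\cap I|\ge2|X|$ for all $X\subseteq W$.
By Hall's theorem, $F[W\cup I]$ contains $|W|$ disjoint paths of length two.
Let a maximal matching in $F-W$ have $\nu$ edges.
Adding its vertices to $W$ would isolate $y-2\nu$ further vertices, so $y-2\nu\le4\nu$.
The paths and the matching form the required forest.
\end{proof}

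\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $1/d_0\ll\xi\ll\zeta\ll\eps$ and $k:=\lfloor x_d-1/2-\eps\rfloor$.
We show that a.a.s.\ $\res(G_{n,d})>k$.
We may assume that $G=G_{n,d}$ has $\lambda=O(\sqrt d)$, so that $\xi(\lambda/d)^2\le\zeta/d$.
Suppose that a non-Hamiltonian graph $\Gamma$ is obtained by deleting at most $k$ edges at each vertex.
We claim that there are $\beta\in[0,\zeta]$ and a set $A$ of size $\alpha n$ satisfying one of the following.
\begin{enumerate}[label=(\alph*)]
\item $\alpha=1/2+\beta-\zeta/d$, and all but $12\beta n$ vertices of $A$ have at most $k$ $G$-neighbours in $A$.
\item $1-\alpha=1/2+\beta-\zeta/d$, and all but $12\beta n$ vertices of $A$ have at most $k$ $G$-neighbours outside $A$.
\end{enumerate}
If $\Gamma$ is $2$-connected, take $S$ from Theorem~\ref{thm:structure}, apply Lemma~\ref{lem:stars} to $\Gamma[S]$, and let $A:=S\setminus W$.
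Then $2|W|+y/6\le t+\zeta n/d$, so $|A|\ge n/2+y/12-\zeta n/d$, and (a) holds.
Otherwise, there are a non-empty set $A$ with $\alpha<1/2$ and a vertex $z\notin A$ such that all edges of $\Gamma$ leaving $A$ end in $z$.
By \eqref{eq:mix}, $\alpha\ge1/2-(\lambda+1)/d$.
As $z$ has at most $d\le\zeta n/d$ neighbours, (b) holds.

Both (a) and (b) depend only on the profile $P$ of $A$.
By Lemma~\ref{lem:count}, it suffices to show that they imply $\Sigma(P)\le-\zeta/(4\sqrt d)$.
Indeed, the expected number of such sets in $G_{n,d}$ is then at most $\exp(-\zeta n/(4\sqrt d)+O(d^3\log n))=o(1)$.
By \eqref{eq:apriori} and Pinsker's inequality, we may assume that Lemma~\ref{lem:two} applies.

Let $b(\theta):=\PP[X\le k]$, where $X\sim\Bin(d,\theta)$.
By \eqref{eq:normal}, $b(1/2-\zeta/d)\le e^{-\zeta/\sqrt d}/4$.
Moreover, for $1/2-\zeta/d\le\theta<1$,
\[(\log b)'(\theta)=\frac{\E[X\mid X\le k]-d\theta}{\theta(1-\theta)}\le-4(d\theta-k)\le-\sqrt d.\]
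So, in both cases, there is an event which has probability at least $1-12\beta/\alpha$ under $P_+$, and probability at most $e^{-\zeta/\sqrt d-\beta\sqrt d}/4$ under $\pi^{\otimes d}$.
Hence
\[\alpha\DD(P_+\|\pi^{\otimes d})\ge(\alpha-12\beta)\big(\log4+\zeta/\sqrt d+\beta\sqrt d\big)-\HH(36\beta).\]
By Lemma~\ref{lem:two},
\[\Sigma(P)\le-\tfrac13\big(\zeta/\sqrt d+\beta\sqrt d\big)+\HH(36\beta)+O(\beta+1/d).\]
To finish, apply the inequality $\HH(x)\le Lx+e^{-L}$ with $L=\sqrt d/200$.
\end{proof}

\section{Large induced subgraphs of small degree}\label{sec:upper}

A graph with an independent set of size greater than $n/2$ is not Hamiltonian.
So the following result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Let $1/d_0\ll\eps<1$, $d_0\le d\le n^{1/10}$ and $k:=\lceil x_d-1/2+\eps\rceil$.
Then a.a.s.\ $G_{n,d}$ has an induced subgraph with more than $n/2$ vertices and maximum degree at most $k$.
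\end{theorem}

Let $\alpha:=\lceil n/2+n/d^2\rceil/n$.
For a profile on $\{+,-\}$, let $N$ be the number of $i\in[d]$ with $\tau_i=+$.
Define a profile $P^*$ with $\pi^*_+=\alpha$ as follows.
Under $P^*_+$, the variable $N$ has law $\Bin(d,\alpha)$ conditioned on $N\le k$; denote its mean by $a_0d$.
Under $P^*_-$, it has law $\Bin(d,\alpha(1-a_0)/(1-\alpha))$, so that the edge law $Q^*$ is symmetric.
We have $a_0=\alpha-O(d^{-1/2})$, so Lemma~\ref{lem:two} and \eqref{eq:normal} give
\begin{equation}\label{eq:star}
\Sigma^*:=\Sigma(P^*)=\log2+\alpha\log\PP[\Bin(d,\alpha)\le k]+O(d^{-2})=\Omega(\eps/\sqrt d).
\end{equation}

We round $P^*$ to an attainable profile $P^\circ$ with the same $\alpha$.
First round down the number of vertices with each colour and each value of $N$, and give the leftover vertices of each colour the most likely value of $N$.
If necessary, decrease $N$ by one at a $+$ vertex, to make the number of half-edges inside the $+$ class even.
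Then change $N$ by one at $O(d^2)$ vertices of colour $-$, to restore symmetry.
Thus $N\le k$ under $P^\circ_+$, the total variation distance between $P^\circ$ and $P^*$ is $O(d^2/n)$, and $\Sigma(P^\circ)=\Sigma^*+O(d^3\log n/n)$.

We regard a pair of vertex sets as a colouring with colours $(\sigma,\sigma')\in\{+,-\}^2$.
The two \emph{marginals} of a profile on $\{+,-\}^2$ are obtained by forgetting $\sigma'$ or $\sigma$.
Let $s:=(\mathbf 1_{\sigma=+}-\alpha)/\sqrt{\alpha(1-\alpha)}$, and define $s'$ in the same way from $\sigma'$.
If both marginals have $\pi_+=\alpha$, then $\pi$ is determined by the \emph{overlap} $q:=\E_\pi[ss']$.

\begin{lemma}\label{lem:pair}
Every attainable profile $P$ with both marginals equal to $P^\circ$ and with $q\ge0$ satisfies $\Sigma(P)\le2\Sigma^*+d^4\log n/n$.
\end{lemma}

To prove this we describe the limit of $\Sigma$ as $d\to\infty$.
For $|q|<1$, let $p:=(1+q)/2$ and $r:=(1-q)/2$.
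Let $\chi_1:=(s+s')/(2\sqrt p)$ and $\chi_2:=(s-s')/(2\sqrt r)$.
Obtain $\chi_3$ from $ss'$ by the Gram--Schmidt process, so that $1,\chi_1,\chi_2,\chi_3$ is an orthonormal basis of $L^2(\pi)$, and let $\chi:=(\chi_1,\chi_2,\chi_3)^T$.
For a vector $F\in\mathbb R^3$, write
\[f:=\sqrt pF_1+\sqrt rF_2,\qquad f':=\sqrt pF_1-\sqrt rF_2.\]
Let $m:=4\varphi(\kappa)$, the mean of a standard normal variable conditioned to be at least $\kappa$.

In the following definitions we take $\alpha=1/2$, and $F$ is a standard Gaussian vector.
For $\mu\ge0$, let $w_+(x):=\mathbf1_{x\ge\kappa}$ and $w_-(x):=\exp(\mu-\mu(x+m)^2)$.
For $a=(\sigma,\sigma')$, let
\[\Lambda_a(\theta):=\log\E\big[w_\sigma(f)w_{\sigma'}(f')e^{\theta\cdot F}\big],\qquad I_a(x):=\sup_{\theta\in\mathbb R^3}\big(\theta\cdot x-\Lambda_a(\theta)\big).\]
For a symmetric $3\times3$ matrix $M$ with Frobenius norm $\|M\|$, let
\[B_\mu(q,M):=\HH(\pi)-\sum_a\pi_aI_a(M\chi(a))+\|M\|^2/4.\]
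Let $\mathcal M(q)$ be the set of those $M$ with $M_{12}=0$ and $pM_{11}+rM_{22}=m$.
The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:gauss}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item The function $B_\mu(q,M)+\|M\|^2/4$ is concave in $M$.
\item If $0\le q\le0.15$ and $M\in\mathcal M(q)$, then $B_0(q,M)\le-q^2/200$.
\item For every $q\in(0,1)$ there is $\mu\ge0$ such that $B_\mu(q,M)<0$ for all $M\in\mathcal M(q)$.
\end{enumerate}
\end{proposition}

Let $M^*:=\mathrm{diag}(m,m,0)$.
When $q=\mu=0$, the variables $f,f',F_3$ are independent, and $I_a(M^*\chi(a))$ is the sum of $\log4$ for each $+$ in $a$ and $m^2/2$ for each $-$.
The supremum is attained at a finite point $\theta_a$.
It follows that $B_0(0,M^*)=0$.
By (i) and (ii), $M^*$ is the unique maximiser of $B_0(0,\cdot)$ on $\mathcal M(0)$.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
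Suppose not.
Then, for some fixed $\eps$, there is a sequence of counterexamples $P$ with $d\to\infty$ and $n\ge d^{10}$.
All limits below are along this sequence, and we pass to subsequences freely.
Note that $\Sigma(P)>0$, so \eqref{eq:apriori} applies.

\emph{Step 1: $q$ does not tend to $1$.}
Suppose that it does.
Then the proportion $\vartheta$ of vertices with $\sigma\ne\sigma'$ tends to $0$.
Given the first set, there are at most $\binom n{\vartheta n}$ choices for the second, so Lemma~\ref{lem:count} gives $\Sigma(P)\le\Sigma^*+\HH(\vartheta)+O(d^3\log n/n)$.
By \eqref{eq:star}, we must have $\vartheta>d^{-2/3}$.

Let $N,N'$ be the numbers of neighbours in the two sets.
Under $P_{++}$ both are at most $k$.
The law of either one is obtained from the law of $N$ under $P^\circ_+$ by conditioning on an event of probability $1-O(\vartheta)$.
Under $P^\circ_+$, the fourth moment of $(N-k)/\sqrt d$ is bounded.
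By H\"older's inequality, the means $a_1d$ and $a_2d$ of $N$ and $N'$ under $P_{++}$ are therefore $a_0d+O(\vartheta^{3/4}\sqrt d)$.
By the chain rule,
\begin{equation}\label{eq:chain}
\DD(P_{++}\|Q_{++}^{\otimes d})\ge\DD(\nu\|\Bin(d,a_1))+\E_{N\sim\nu}\left[-\log Q_{++}^{\otimes d}(N'\le k\mid N)\right],
\end{equation}
where $\nu$ is the law of $N$ under $P_{++}$.
The first term equals $\DD(\nu\|\Bin(d,\alpha))-d\,\DD(a_1\|\alpha)$, so it is at least
\[-\log\PP[\Bin(d,\alpha)\le k]-d\,\DD(a_0\|\alpha)-O(\vartheta^{3/4})=\DD(P^*_+\|(Q^*_+)^{\otimes d})-O(\vartheta^{3/4}).\]

Now consider the second term.
Under $Q_{++}^{\otimes d}$ and given $N$, the variable $N'-N$ is the difference of independent variables with laws $\Bin(d-N,r_1)$ and $\Bin(N,r_2)$, where $r_1=Q_{++}(-+)/(1-a_1)$ and $r_2=Q_{++}(+-)/a_1$.
As $\vartheta d\to\infty$, \eqref{eq:apriori} gives $r_1,r_2=(1+o(1))\vartheta$.
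If $k-\sqrt{\vartheta d}\le N\le k$, then this difference has variance $(1+o(1))\vartheta d$ and mean
\[(a_2-a_1)d-(N-a_1d)(r_1+r_2)=O(\vartheta^{3/4}\sqrt d)=o(\sqrt{\vartheta d}).\]
So, for these $N$, we have $N'>k$ with probability at least $\Phi(-1)-o(1)$.
These values of $N$ have $\nu$-measure $\Omega(\sqrt\vartheta)-O(\vartheta)$.
Thus the second term in \eqref{eq:chain} is $\Omega(\sqrt\vartheta)$.

Compare \eqref{eq:S3} for $P$ and for $P^*$.
We have $\HH(\pi)\le\HH(\alpha)+\HH(\vartheta)$, $\pi_{++}=\alpha-\vartheta/2$ and $\DD(P^*_+\|(Q^*_+)^{\otimes d})=O(1)$.
Moreover, $\DD(Q\|\pi^{\otimes2})$ does not increase on passing to a marginal.
Therefore
\[\Sigma(P)\le\Sigma^*+\HH(\vartheta)+O(\vartheta^{3/4})-\Omega(\sqrt\vartheta)<\Sigma^*,\]
a contradiction.

\emph{Step 2: passing to the Gaussian limit.}
Define
\[F:=-d^{-1/2}\sum_{i=1}^d\chi(\tau_i),\qquad M:=-\sqrt d\,\E_Q[\chi(\tau_0)\chi(\tau_1)^T].\]
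Then $M$ is symmetric, $\E_{P_a}F=M\chi(a)$, and
\begin{equation}\label{eq:Q}
Q(a,b)=\pi_a\pi_b\big(1-\chi(a)^TM\chi(b)/\sqrt d\big).
\end{equation}
By Step 1 and \eqref{eq:apriori}, we may assume that $(q,M)\to(\bar q,\bar M)$ with $0\le\bar q<1$.
By \eqref{eq:Q}, $\frac d2\DD(Q\|\pi^{\otimes2})\to\|\bar M\|^2/4$.

We have $f=(\alpha d-N)/\sqrt{d\alpha(1-\alpha)}$.
So $N\le k$ is equivalent to $f\ge\kappa_d$, for some $\kappa_d\to\kappa$.
The mean of $f$ under $P^\circ_+$ tends to $m$.
Under $P^\circ_-$, its mean tends to $-m$ and its variance to $1$.
Since $\E_P[sf]$ and $\E_P[s'f']$ are equal to $pM_{11}+rM_{22}\pm2\sqrt{pr}M_{12}$, we obtain $\bar M\in\mathcal M(\bar q)$.

Fix $\mu$ and $\theta$, and apply \eqref{eq:DV} to $\DD(P_a\|\pi^{\otimes d})$ with $T=\theta\cdot F+\log(w_\sigma(f)w_{\sigma'}(f'))$, using $\kappa_d$ in place of $\kappa$.
Under $\pi^{\otimes d}$, the vector $F$ is asymptotically standard Gaussian and has bounded exponential moments.
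So $\log\E_{\pi^{\otimes d}}[e^T]\to\Lambda_a(\theta)$.
Furthermore, $\E_P[\log(w_\sigma(f)w_{\sigma'}(f'))]\to0$ by the previous paragraph.
Substituting into \eqref{eq:S2} and optimising $\theta$ for each $a$, we find that
\[0\le\limsup\Sigma(P)\le B_\mu(\bar q,\bar M)\qquad\text{for all }\mu\ge0.\]
By Proposition~\ref{prop:gauss}, $(\bar q,\bar M)=(0,M^*)$.

\emph{Step 3: smooth convergence near $(0,M^*)$.}
Define $\Lambda_a^{(d)}$ and $I_a^{(d)}$ in the same way as $\Lambda_a$ and $I_a$ with $\mu=0$, but using $\kappa_d$ and the law of $F$ under $\pi^{\otimes d}$.
With $Q$ given by \eqref{eq:Q}, let
\[B^{(d)}(q,M):=\HH(\pi)-\sum_a\pi_aI_a^{(d)}(M\chi(a))+\tfrac d2\DD(Q\|\pi^{\otimes2}).\]
By \eqref{eq:DV} and \eqref{eq:S2}, any profile whose marginals are both $P^\circ$ or both $P^*$ satisfies
\begin{equation}\label{eq:Bd}
\Sigma\le B^{(d)}(q,M).
\end{equation}
Equality holds for $P^*\otimes P^*$, for which $\Sigma=2\Sigma^*$.

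We claim that $B^{(d)}\to B_0$ in $C^2$ on a neighbourhood of $(0,M^*)$.
For the first and last terms this is clear.
For the middle term, write $\exp\Lambda_a^{(d)}(\theta)=\langle u,K^{\otimes d}u'\rangle$.
Here $u,u'\in L^2((\pi^*)^{\otimes d})$ are indicator functions, and $K$ is the matrix of the bilinear form $(g,g')\mapsto\E_\pi[g(\sigma)g'(\sigma')e^{-\theta\cdot\chi/\sqrt d}]$ in the orthonormal bases $(1,s)$ and $(1,s')$.
For complex $q$ in a small fixed disc and bounded complex $\theta$, this matrix is holomorphic and has the form
\[\begin{pmatrix}1+O(1/d)&O(d^{-1/2})\\O(d^{-1/2})&q+O(d^{-1/2})\end{pmatrix}.\]
Its operator norm is thus at most $1+O(1/d)$.
So the functions $\exp\Lambda_a^{(d)}$ are holomorphic in $(q,\theta)$ and locally uniformly bounded.
They converge to $\exp\Lambda_a$ at real points, so by Montel's theorem they converge with all derivatives.
The Hessian of $\Lambda_a$ at $\theta_a$ is a non-degenerate covariance matrix, and the claim follows from the implicit function theorem.

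\emph{Step 4: the product profile is a local maximum.}
The symmetric laws $Q$ with both marginals equal to $Q^*$ correspond to pairs $(q,M)$ with
\begin{equation}\label{eq:slice}
M_{12}=0,\qquad pM_{11}+rM_{22}=m_d,
\end{equation}
where $m_d:=\E_{P^*}[sf]\to m$.
We use $z=(q,M_{22},M_{13},M_{23},M_{33})$ as coordinates on this set, and also on $\{(q,M):M\in\mathcal M(q)\}$.
Let $z_d$ correspond to $P^*\otimes P^*$ and $z_\infty$ to $(0,M^*)$, so that $z_d\to z_\infty$.

We show that $z_d$ is a critical point of $B^{(d)}$.
Consider signed measures of total mass zero on the support of $P^*$ which are invariant under permuting $\tau_1,\dots,\tau_d$.
Since $N$ takes at least two values under each of $P^*_+$ and $P^*_-$, we can choose three such measures $\nu_1,\nu_2,\nu_3$ whose projections to $(\tau_0,\tau_1)$ span all signed measures of mass zero on $\{+,-\}^2$.
Every tangent direction at $z_d$ is therefore realised by a line of profiles $P^*\otimes P^*+t\sum_{i,j}c_{ij}\nu_i\otimes\nu_j$, with $|t|$ small.
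Both marginals remain equal to $P^*$ along this line.
So both entropies in \eqref{eq:S1} are maximised at $t=0$, and $\Sigma$ has derivative zero there.
As \eqref{eq:Bd} holds with equality at $t=0$, so does $B^{(d)}$.

By Step 3, $z_\infty$ is a critical point of $B_0$.
By Proposition~\ref{prop:gauss}(ii), the Hessian form of $B_0$ at $z_\infty$ is negative in all directions with $q>0$, and hence in those with $q<0$.
By (i), it is also negative in all non-zero directions with $q=0$.
So there is a fixed ball around $z_\infty$ on which $B^{(d)}$ is concave for all large $d$.
On this ball, $B^{(d)}\le B^{(d)}(z_d)=2\Sigma^*$.

The parameters $(q,M)$ of our counterexample tend to $(0,M^*)$, and they satisfy \eqref{eq:slice} with $m_d$ changed by $O(d^3/n)$.
By \eqref{eq:Bd} and Step 3, $\Sigma(P)\le2\Sigma^*+O(d^3/n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
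In the configuration model, let $Z$ count the sets $S$ with profile $P^\circ$.
Among any $n+2$ vectors in $\mathbb R^n$, two have non-negative inner product.
Apply this to the vectors $\mathbf1_S-\alpha\mathbf1$.
By Tur\'an's theorem, at least $Z^2/(n+1)$ ordered pairs of these sets, including equal pairs, have overlap $q\ge0$.
Lemmas~\ref{lem:count} and~\ref{lem:pair} now give
\[\PP[Z>0]\ge(\E Z)^2/\E[Z^2]\ge e^{-2d^4\log n}.\]
Let $Y$ be the largest size of a set which induces a multigraph of maximum degree at most $k$.
A switching changes $Y$ by at most $2$.
By \eqref{eq:azuma}, $|Y-\E Y|\ge n/(3d^2)$ has probability at most $2e^{-n/(72d^5)}$, which is less than $\PP[Z>0]$ for large $n$.
Since $Z>0$ implies $Y\ge n/2+n/d^2$, we have $\E Y\ge n/2+2n/(3d^2)$.
Thus $\PP[Y\le n/2]\le2e^{-n/(72d^5)}$, and this is still $o(1)$ after conditioning on simplicity.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:gauss}}\label{app}

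The weights $w_\pm$ are log-concave.
By the Brascamp--Lieb inequality~\cite{BL}, a measure with log-concave density with respect to the standard Gaussian has covariance at most the identity.
So the Hessian of $\Lambda_a$ is at most the identity, and $I_a(x)-|x|^2/2$ is convex.
Since $\sum_a\pi_a|M\chi(a)|^2=\|M\|^2$, this proves (i).

For (ii) and (iii) we use the values $m\approx1.2711063$, $m^2\approx1.6157112$ and $v:=1+m\kappa-m^2\approx0.241637$.
Here $v$ is the variance of a standard normal variable conditioned to be at least $\kappa$.
Let $\rho:=r/p$, and let $R_h(q):=\PP[f\ge h,\,f'\ge h]$.
It is classical that
\begin{equation}\label{eq:Rh}
R_h(0)=\Phi(-h)^2,\qquad R_h'(q)=\frac{e^{-h^2/(1+q)}}{2\pi\sqrt{1-q^2}},\qquad R_h(1)=\Phi(-h).
\end{equation}
For $h\in[\kappa,1]$ and $\mu\in[0,1/16]$, put
\[b:=h-\kappa,\qquad A:=1+2r^2+16\mu pr,\qquad\ell:=0.46q+0.5q^2+\frac b{1+q},\]
and define
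\begin{align*}
\Psi_{h,\mu}(q):={}&\HH(p)-\log2+\frac p2\log(16R_h(q))+\frac{b^2}4+\frac{bm}2-\frac{m^2q}4+\frac{m^2q^2}{4A}\\
&+\mu rq^2+\mu^2(1+q^3)+\frac{(1-q)\ell^2}{13.5+3q}.
\end{align*}

\begin{lemma}\label{lem:Psi}
If $0\le q<1$ and $M\in\mathcal M(q)$, then $B_\mu(q,M)\le\Psi_{h,\mu}(q)$.
\end{lemma}

\begin{proof}
Exchanging the two colourings changes the signs of $M_{12}$ and $M_{23}$, and preserves $B_\mu$.
By (i), we may therefore assume that $M_{23}=0$.
The coordinate $x_3$ contributes $x_3^2/2$ to $I_a(x)$.
So the third row and column of $M$ contribute $-M_{33}^2/4\le0$ to $B_\mu$ in total, and we may work with the first two coordinates only.

As $M\in\mathcal M(q)$ and $\E_\pi\chi=0$, there are reals $u,\omega$ such that the values of $(f,f')$ at the points $M\chi(a)$, for $a=++$, $+-$ and $--$ respectively, are
\[(m+\rho u,\ m+\rho u),\qquad(m-u,\ -m+\omega),\qquad(-m-\rho\omega,\ -m-\rho\omega).\]
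The case $a=-+$ is symmetric to $a=+-$.
We have $\pi_{++}=\pi_{--}=p/2$, $\pi_{+-}=r/2$, $M_{11}=m+\rho(u+\omega)/2$ and $M_{22}=m-(u+\omega)/2$.
We abbreviate $I_a(M\chi(a))$ to $I_a$.

For $a=++$, the choice $\theta\cdot F=-b(f+f')/(2p)$ gives
\[\frac p2I_{++}\ge-\frac p2\log R_h(q)-\frac{b^2}4-\frac b2(m+\rho u).\]
For $a=--$, a Gaussian integration gives
\[I_{--}=\frac{(m+\rho\omega)^2}{2p}+2\mu\rho^2\omega^2-2\mu+\frac12\log\big((1+4\mu p)(1+4\mu r)\big).\]
As $\log(1+x)\ge x-x^2/2$ for $x\ge0$, it follows that
\[\frac p2I_{--}\ge\frac{(m+\rho\omega)^2}4+\mu p\rho^2\omega^2-\mu^2p(1+q^2).\]

For $a=+-$, duality shows that $I_{+-}$ is the infimum of $\DD(\nu\|\gamma)+\mu(\E_\nu[(f'+m)^2]-1)$.
Here $\gamma$ is the standard Gaussian measure, and $\nu$ ranges over the laws on $\{f\ge\kappa\}$ with the given mean.
Write $f'=qf+\sqrt{1-q^2}\,g$, so that $f$ and $g$ are independent under $\gamma$, and use the chain rule.
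The variance of a normal variable with mean $\theta$ and variance $1$, conditioned to be at least $\kappa$, is increasing in $\theta$ and at most $1$~\cite{Sam}.
So the law of $f$ contributes at least $\log4+J(u)$, where $J(u):=u^2/(2v)$ for $u\ge0$ and $J(u):=u^2/2$ for $u<0$.
With $V:=\E_\nu[\mathrm{Var}(g\mid f)]$, the conditional law of $g$ contributes at least $((\E_\nu g)^2+V-1-\log V)/2$.
Moreover, $\E_\nu[(f'+m)^2]\ge\omega^2+(1-q^2)V$.
The minimum of $(V-1-\log V)/2+\mu(1-q^2)V$ is $\frac12\log(1+2\mu(1-q^2))$.
Hence
\[rI_{+-}\ge r\log4+rJ(u)+\frac{(2pm-\omega-qu)^2}{8p}+\mu r(\omega^2-q^2)-\mu^2r(1-q^2)^2.\]

Add these bounds, noting that $p(1+q^2)+r(1-q^2)^2\le1+q^3$.
It remains to show that
\begin{equation}\label{eq:X}
X\le\frac{m^2q^2}{4A}+\frac{(1-q)\ell^2}{13.5+3q},
\end{equation}
where, with $E:=1-2p^2$,
\[X:=\frac{4mpq(\omega+qu)-A\omega^2+2E\omega u+(p^2+r^2-2pq^2)u^2}{16p^2}+\frac{b\rho u}2-rJ(u).\]
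Maximise over $\omega$, and use $A\ge1$ together with the identities
\[qA+E=2pr(1+q\rho+8\mu q),\qquad E^2+p^2+r^2-2pq^2=2r^2(1+2p^2).\]
As $p\ge1/2$, this gives
\[X\le\frac{m^2q^2}{4A}+r\left(\ell_0u+\frac{3r}4u^2-J(u)\right),\qquad\text{where }\ \ell_0:=\frac{mq}2\cdot\frac{1+q\rho+8\mu q}A+\frac b{1+q}\ge0.\]
The second term is non-positive for $u\le0$, and is at most $(1-q)\ell_0^2/(4/v-3+3q)$ for $u\ge0$.
Since $4/v>16.5$, we only need $\ell_0\le\ell$ to obtain \eqref{eq:X}.

This follows from $1+q\rho+8\mu q\le(0.71+0.8q)A$.
This last inequality is linear in $\mu$, so it suffices to check it for $\mu=0$ and $\mu=1/16$.
With $x:=1-q$, the difference of its two sides, multiplied by $1+q$, is in these two cases
\begin{align*}
0.065-0.445q+1.045q^2-0.045q^3+0.4q^4&\ge0.065-0.445q+q^2>0,\\
0.02-0.1x+0.5x^2-0.3775x^3+0.2x^4&\ge0.02-0.1x+0.32x^2>0.\qedhere
\end{align*}
\end{proof}

The next lemma allows us to bound $\Psi_{h,\mu}$ on an interval from its values at the ends.

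\begin{lemma}\label{lem:convex}
If $h\in\{0.75,0.85,1\}$, then $\Psi_{h,\mu}''(q)\ge-1/(1-q^2)-1/8$ on $[0,1)$.
\end{lemma}

\begin{proof}
The second derivative of $\HH(p)$ is $-1/(1-q^2)$, and that of $\mu rq^2+\mu^2q^3$ is at least $-1/8$.

Next we show that $p\log(16R)$ is convex, where $R=R_h$.
Let
\[W:=\frac{R''}{R'}+\frac2{1+q}=\frac{h^2}{(1+q)^2}+\frac q{1-q^2}+\frac2{1+q}.\]
Then $(p\log(16R))''=p(R'/R)(W-R'/R)$, so we need $R-R'/W\ge0$.
At $q=0$ this says that $(h^2+2)\Phi(-h)^2\ge\varphi(h)^2$, which holds for the three values of $h$.
Furthermore,
\[(R-R'/W)'=\frac{R'\cdot((1+q)^2W)'}{(1+q)^2W^2}\ge0.\]

Two terms remain.
We have $A'\le0$, $A''\le1$ and $0\le A-1\le1-q$.
So
\[\left(\frac{q^2}A\right)''=\frac{2(A-qA')^2-q^2AA''}{A^3}\ge\frac{2A-q^2}{A^2}\ge1,\]
and the second derivative of $m^2q^2/(4A)$ exceeds $0.4$.
Finally, $w:=(1-q)/(13.5+3q)$ and $\ell$ are non-negative and convex, with $\ell\le0.33+0.8q$ and $\ell'\le0.46+q$.
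Hence
\[(w\ell^2)''\ge4w'\ell\ell'\ge-66\cdot\frac{0.33+0.8q}{13.5+3q}\cdot\frac{0.46+q}{13.5+3q}\ge-\frac{66\cdot1.13\cdot1.46}{16.5^2}>-0.4.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}(ii) and (iii)]
We apply Lemma~\ref{lem:Psi} in three ranges.

\emph{Case 1: $0\le q\le0.15$.}
Take $h=\kappa$ and $\mu=0$.
In this range $R_\kappa''/R_\kappa'\le1/2$, so \eqref{eq:Rh} gives
\[16R_\kappa(q)\le1+2m^2(e^{q/2}-1)\le1+m^2q+0.415q^2.\]
For $y,z\ge0$ we have $\log(1+y+z)\le y-3y^2/(6+4y)+z/(1+y)$.
Moreover, $3m^4(1+q)/(6+4m^2q)\ge1.292$ and $(1+q)/(1+m^2q)\le1-0.49q$.
Therefore
\[\frac p2\log(16R_\kappa(q))\le\frac{m^2q(1+q)}4-(0.219+0.05q)q^2.\]
We also have $\HH(p)-\log2\le-q^2/2$ and $m^2/(4A)\le m^2/(6-4q)\le0.2693+0.2q$, and the last term of $\Psi_{\kappa,0}$ is at most $0.0181q^2$.
Adding up, $\Psi_{\kappa,0}(q)\le(-0.0276+0.15q)q^2\le-q^2/200$.
This proves (ii), and also (iii) in this range.

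\emph{Case 2: $0.15\le q\le0.98$.}
By Lemma~\ref{lem:convex}, on an interval $[q_0,q_1]$ we have
\[\Psi_{h,\mu}\le\max\{\Psi_{h,\mu}(q_0),\Psi_{h,\mu}(q_1)\}+\eta,\qquad\text{where }\ \eta:=\frac{(q_1-q_0)^2}8\left(\frac1{1-q_1^2}+\frac18\right).\]
The table below covers the range by ten intervals.
The values of $R_h$ are rounded to six decimal places.
They can be checked from \eqref{eq:Rh}, or by expanding the equivalent formula
\[R_h(q)=\Phi(-h)-\frac1\pi\int_0^{\sqrt\rho}\frac{e^{-h^2(1+x^2)/2}}{1+x^2}\,dx\]
as an alternating series.
The entries in the last three columns are correct to within $1$.
\[
\begin{array}{cc|cc|cc|cc|c}
q_0&q_1&h&\mu&R_h(q_0)&R_h(q_1)&10^5\Psi(q_0)&10^5\Psi(q_1)&10^5\eta\\\hline
0.15&0.22&0.75&0.01&0.065553&0.072606&-77&-135&73\\
0.22&0.30&0.75&0.01&0.072606&0.081046&-135&-140&98\\
0.30&0.40&0.85&0.02&0.064896&0.074851&-186&-210&165\\
0.40&0.50&0.85&0.05&0.074851&0.085689&-230&-263&183\\
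0.50&0.60&1&0.06&0.062514&0.072526&-324&-428&211\\
0.60&0.70&1&0.06&0.072526&0.083979&-428&-442&261\\
0.70&0.80&1&0.06&0.083979&0.097637&-442&-467&363\\
0.80&0.88&1&0.06&0.097637&0.111373&-467&-625&365\\
0.88&0.94&1&0.06&0.111373&0.125217&-625&-893&393\\
0.94&0.98&1&0.06&0.125217&0.139349&-893&-950&508
\end{array}
\]
In every row both values of $\Psi=\Psi_{h,\mu}$ are below $-\eta$, so $\Psi_{h,\mu}<0$ on $[q_0,q_1]$.

\emph{Case 3: $0.98\le q<1$.}
Take $h=\kappa$ and $\mu=0$, and note that $r\le0.01$.
By \eqref{eq:Rh},
\[1-4R_\kappa(q)\ge\frac2\pi e^{-\kappa^2/1.98}\arccos q\ge\sqrt r.\]
We have $\HH(p)\le r\log(1/r)+r$ and $m^2q/4-m^2q^2/(4A)\ge m^2qr/2\ge0.79r$, and the last term of $\Psi_{\kappa,0}$ is at most $0.14r$.
Therefore
\[\Psi_{\kappa,0}(q)\le r\log(1/r)+(1-\log2-0.79+0.14)r-0.495\sqrt r<0,\]
since $\sqrt r\log(1/r)\le0.461$ for $r\le0.01$.
This completes the proof of (iii).
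\end{proof}

\end{document}
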